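# A direct proof that Koszul–Gorenstein algebras come from multilinear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubois-Violette proved that every $N$-homogeneous Koszul algebra of finite global dimension which is Gorenstein is defined by a preregular multilinear form, that is, by a nondegenerate twisted superpotential. We prove this from the definitions, over any field, in three short steps of linear algebra. The Frobenius duality on which the original proof rests is not used, and follows as a corollary.

## 1. The theorem

Let $k$ be a field, $E$ a vector space of finite dimension $q\ge1$, and $V=E^*$. We regard elements of $E^{\otimes n}$ as $n$-linear forms on $V$.

For a subspace $U\subseteq E^{\otimes n}$, let $\partial^rU\subseteq E^{\otimes(n-r)}$ be the span of the forms $u(X_1,\dots,X_r,-,\dots,-)$ with $u\in U$ and $X_j\in V$. Clearly $\partial^r\partial^s=\partial^{r+s}$. Expanding in a basis of $E^{\otimes r}$ shows that $\partial^rU$ is the smallest subspace $U'$ with $U\subseteq E^{\otimes r}\otimes U'$.

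For $W\in E^{\otimes m}$ and $2\le N\le m$, write $\partial^rW=\partial^r(kW)$ and put
$$\mathcal A(W,N)=T(E)/(\partial^{m-N}W).$$
The form $W$ is **preregular** if

1. $W(X,-,\dots,-)=0$ implies $X=0$, and
2. there is $Q\in GL(V)$ such that $W(X_1,\dots,X_m)=W(QX_m,X_1,\dots,X_{m-1})$ for all $X_j\in V$.

A connected graded algebra $A$ of finite global dimension $D$ is **Gorenstein** if $\operatorname{Ext}^i_A(k,A)$ is zero for $i\ne D$ and one-dimensional for $i=D$. No growth or noetherian condition is imposed. Koszulity is recalled in Section 2.

**Theorem** (Dubois-Violette [DV1, Theorem 4.3], [DV2, Theorem 11]). *Let $A=T(E)/(R)$, where $R\subseteq E^{\otimes N}$ and $N\ge2$. Suppose that $A$ is Koszul, has finite global dimension $D\ge2$, and is Gorenstein. Then $A=\mathcal A(W,N)$ for a preregular $m$-linear form $W$ on $V$. If $N=2$, then $m=D$. If $N\ge3$, then $D=2p+1$ and $m=Np+1$ for some integer $p\ge1$.*

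### Previous proofs

Artin and Schelter [AS] found this description for their regular algebras of dimension 3. Bondal and Polishchuk [BP] showed that in the quadratic case the algebras are determined by multilinear forms. I know of two routes to the general theorem.

* **Frobenius duality.** The proof in [DV1] is brief because it imports its two main points from Berger and Marconnet. The equality $R=\partial^{m-N}W$ comes from [BM, Theorem 5.4], which is proved by constructing a morphism from the dual Koszul $N$-complex to the Koszul $N$-complex. For condition 2 it refers to [BM, Corollary 5.12], which says that the Yoneda algebra is Frobenius and uses a computation of the Yoneda product. For $N=2$ that result is due to Smith [S].

* **Bimodule duality.** Bocklandt, Schedler and Wemyss [BSW, Theorems 6.2 and 6.8] prove a generalization to quivers, using self-duality of the Koszul bimodule resolution. Their hypothesis is the twisted Calabi–Yau property. To recover the theorem this way, one must first derive that property from the Gorenstein condition [RRZ, Lemma 1.2].

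Mori and Smith [MS] take the theorem as an input. They identify $W$ explicitly and relate $Q$ to the Nakayama automorphism.

### What is new

The contribution of this note is the proof. The routes above establish a self-duality and then extract the form from it. We use only the complex that defines $\operatorname{Ext}_A(k,A)$, and only one feature of it: *a nonzero cochain whose values have low degree cannot be a coboundary.* This gives the form $W$, the restriction on $D$, and the relations. Preregularity is then a dimension count.

No Koszul dual algebra, Yoneda product, $N$-complex or bimodule resolution appears. The proof also avoids the uniqueness of minimal resolutions and the left–right symmetry of the hypotheses, since it never compares two resolutions.

Section 2 contains the definitions and Section 3 the whole proof. Section 4 gives supplements that the theorem does not need.

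## 2. The Koszul complex

Put $J_n=E^{\otimes n}$ for $n<N$, and
$$J_n=\bigcap_{a+N+b=n}E^{\otimes a}\otimes R\otimes E^{\otimes b}\qquad\text{for } n\ge N.$$
Thus $J_1=E$ and $J_N=R$. Dropping some terms of the intersection gives
$$J_{r+n}\subseteq E^{\otimes r}\otimes J_n,\qquad J_{n+r}\subseteq J_n\otimes E^{\otimes r}.\tag{1}$$

Let $\nu(2j)=Nj$ and $\nu(2j+1)=Nj+1$, and put $s_i=\nu(i+1)-\nu(i)$. So $s_i=1$ for even $i$, and $s_i=N-1$ for odd $i$. In both cases $E^{\otimes s_i}=A_{s_i}$.

The **Koszul complex** consists of the free left modules $P_i=A\otimes J_{\nu(i)}$. Its differential $P_{i+1}\to P_i$ is the $A$-linear extension of the inclusion $J_{\nu(i+1)}\subseteq A_{s_i}\otimes J_{\nu(i)}$. The algebra is **Koszul** if $P_\bullet$ is a resolution of $k$ (see [B] and [BM, §2]).

Assume the hypotheses of the theorem. The complex $k\otimes_AP_\bullet$ has zero differential, so
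$$J_{\nu(D+1)}=\operatorname{Tor}^A_{D+1}(k,k)=0.$$
By definition, $\operatorname{Ext}^i_A(k,A)$ is the cohomology $H^i$ of the complex
$$C^i=\operatorname{Hom}_A(P_i,A)=\operatorname{Hom}_k(J_{\nu(i)},A),$$
whose differential is
$$(\delta f)\Big(\sum_j t_j\otimes u_j\Big)=\sum_j t_j\,f(u_j)\qquad (t_j\in A_{s_i},\ u_j\in J_{\nu(i)}).\tag{2}$$
From (2) we read off:

> $(\ast)$ Every coboundary in $C^{i+1}$ takes its values in $A_{\ge s_i}$. In particular, a coboundary with values in $A_0=k$ is zero.

## 3. Proof of the theorem

Put $m=\nu(D)$.

**Step 1: the form and its degree.** Let $s=s_{D-1}$. Since $C^{D+1}=0$, every element of $C^D$ is a cocycle. By $(\ast)$, the subspace
$$\operatorname{Hom}_k(J_m,\;A_0\oplus\dots\oplus A_{s-1})\subseteq C^D$$
injects into $H^D$, which is one-dimensional. Hence
$$(\dim J_m)(1+q+\dots+q^{s-1})\le1 .$$
Also $J_m\neq0$, because $H^D\ne0$. Therefore $J_m=kW$ for some $W\neq0$, and $s=1$.

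The equality $s=1$ says that $\nu(D-1)=m-1$. If $N\ge3$, it forces $D$ to be odd, so $D=2p+1$ and $m=Np+1$ with $p\geq1$. If $N=2$, then $m=\nu(D)=D$.

**Step 2: the relations.** Let $0\le i<D$ and put $U=\partial^{s_i}J_{\nu(i+1)}$. By (1), $U\subseteq J_{\nu(i)}$. Take a linear form $f\colon J_{\nu(i)}\to k$ vanishing on $U$, and view it as a cochain with values in $A_0$.

Since $J_{\nu(i+1)}\subseteq E^{\otimes s_i}\otimes U$, formula (2) gives $\delta f=0$. As $H^i=0$, the cochain $f$ is a coboundary, so $f=0$ by $(\ast)$. Hence $U=J_{\nu(i)}$.

Descending from $J_m=kW$, we obtain
$$J_{\nu(i)}=\partial^{\,m-\nu(i)}W\qquad(0\le i\le D).\tag{3}$$
For $i=2$ this reads $R=\partial^{m-N}W$. Thus $A=\mathcal A(W,N)$.

**Step 3: preregularity.** By (1), the formulas
$$\lambda(X)=W(X,-,\dots,-),\qquad \rho(X)=W(-,\dots,-,X)$$
define linear maps $\lambda,\rho\colon V\to J_{m-1}$.

* The map $\lambda$ is surjective, by (3) with $i=D-1$.
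* The map $\rho$ is injective. Indeed, if $\rho(X)=0$, then $X$ annihilates $\partial^{m-1}W$, which is all of $E$ by (3) with $i=1$.

So $q\le\dim J_{m-1}\le q$, and both maps are bijective. Injectivity of $\lambda$ is condition 1. The map $Q=\lambda^{-1}\rho\in GL(V)$ satisfies $\rho(X)=\lambda(QX)$, which is condition 2. $\qquad\blacksquare$

*Credit.* The conclusions of Step 1 are well known, and are usually read off from the symmetry of the minimal resolution (see [MS, §2]). Obtaining $Q$ by comparing the left and right derivatives of $W$ is the device used by Artin and Schelter [AS] in dimension 3.

## 4. Supplements

### 4.1. Frobenius duality as a consequence

The duality of Smith and Berger–Marconnet, which was the input to the original proof, now follows from (3).

**Corollary.** *Under the hypotheses of the theorem, let $0\le i\le D$, $a=\nu(i)$ and $b=\nu(D-i)$. Then $W\in J_a\otimes J_b$, and $W$ defines a perfect pairing $J_a^*\times J_b^*\to k$.*

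*Proof.* Since $N=2$ or $D$ is odd, we have $a+b=m$. By (1),
$$W\in(J_a\otimes E^{\otimes b})\cap(E^{\otimes a}\otimes J_b)=J_a\otimes J_b.$$
The induced map $J_a^*\to J_b$ has image $\partial^aW$, so it is surjective by (3). Exchanging $i$ and $D-i$ shows that $\dim J_a=\dim J_b$, so the map is bijective. $\blacksquare$

Under the usual identification $J_n^*=A^!_n$, this pairing is the multiplication $A^!_a\times A^!_b\to A^!_m\cong k$.

### 4.2. Global dimensions 2 and 3

For completeness we also recover the two low-dimensional statements of [DV1], Theorems 2.1 and 3.3. Both include the assertion that forms in the same $GL(V)$-orbit give isomorphic algebras. This holds because a linear change of generators commutes with $\partial$.

**Dimension 3.** *If $D=3$, then $m=N+1$ and $W$ is 3-regular. That is, if $L_0,L_1\in\operatorname{End}(V)$ satisfy*
$$W(L_0X_0,X_1,X_2,\dots,X_N)=W(X_0,L_1X_1,X_2,\dots,X_N)\tag{4}$$
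*for all $X_j\in V$, then $L_0=L_1=c\cdot\mathrm{id}$ for some $c\in k$.*

*Proof.* Put $W'(X_1,\dots,X_N,Y)=W(L_1X_1,X_2,\dots,X_N,Y)$. Since $R=\partial W$, we have $W'\in E\otimes R$. By condition 2 and (4),
$$W'(X_1,\dots,X_N,Y)=W(L_0QY,X_1,\dots,X_N),$$
so also $W'\in R\otimes E$. Hence $W'\in J_{N+1}=kW$, say $W'=cW$. Condition 1 gives $L_1=c\cdot\mathrm{id}$. Then (4) and condition 1 give $L_0=c\cdot\mathrm{id}$. $\blacksquare$

**Dimension 2.** If $D=2$, the theorem says that $N=2$ and that $R$ is spanned by a nondegenerate bilinear form. The converse below is covered by the work of Zhang [Z]. The argument we give is that of [DV2, §2].

*If $q\ge2$ and $B\in E^{\otimes2}$ is nondegenerate, then $A=T(E)/(B)$ is Koszul, has global dimension 2, and is Gorenstein.*

*Proof.* For any basis $(x_j)$ of $E$ we can write $B=\sum_j y_j\otimes x_j$, where $(y_j)$ is again a basis. The ideal $I=(B)$ equals $IE+T(E)B$. Therefore the sequence
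$$A\xrightarrow{\ b\,\mapsto\,(by_j)\ }A^q\xrightarrow{\ (a_j)\,\mapsto\,\sum a_jx_j\ }A\longrightarrow k\longrightarrow0\tag{5}$$
is exact.

We claim that $ax=0$, with $a$ homogeneous and $0\ne x\in E$, implies $a=0$. This is clear in degree 0. In higher degree, choose the basis with $x_1=x$. By (5), $(a,0,\dots,0)=(by_j)$ for some $b$ of degree one less than $a$. Then $by_2=0$, so $b=0$ by induction, and $a=0$.

Thus the first map in (5) is injective. Its kernel contains $J_3\subseteq A_1\otimes kB$, so $J_3=0$. Hence (5) is the whole augmented Koszul complex, and $A$ is Koszul. The global dimension of a Koszul algebra is the length of its Koszul complex [BM, §2], which here is 2.

The dual complex has maps $a\mapsto(x_ja)$ and $(a_j)\mapsto\sum y_ja_j$. This is the resolution (5) for the opposite algebra, which is defined by the nondegenerate form $\sum x_j\otimes y_j$. So its only cohomology is $k$ in degree 2, and $A$ is Gorenstein. $\blacksquare$

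## References

[AS] M. Artin and W. F. Schelter, *Graded algebras of global dimension 3*, Adv. Math. 66 (1987), 171–216.

[B] R. Berger, *Koszulity for nonquadratic algebras*, J. Algebra 239 (2001), 705–734.

[BM] R. Berger and N. Marconnet, *Koszul and Gorenstein properties for homogeneous algebras*, Algebr. Represent. Theory 9 (2006), 67–97; arXiv:math/0310070.

[BP] A. I. Bondal and A. E. Polishchuk, *Homological properties of associative algebras: the method of helices*, Russian Acad. Sci. Izv. Math. 42 (1994), 219–260.

[BSW] R. Bocklandt, T. Schedler and M. Wemyss, *Superpotentials and higher order derivations*, J. Pure Appl. Algebra 214 (2010), 1501–1522; arXiv:0802.0162.

[DV1] M. Dubois-Violette, *Graded algebras and multilinear forms*, C. R. Math. Acad. Sci. Paris 341 (2005), 719–724; arXiv:math/0509689.

[DV2] M. Dubois-Violette, *Multilinear forms and graded algebras*, J. Algebra 317 (2007), 198–225; arXiv:math/0604279.

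[MS] I. Mori and S. P. Smith, *$m$-Koszul Artin–Schelter regular algebras*, J. Algebra 446 (2016), 373–399; arXiv:1502.06015.

[RRZ] M. Reyes, D. Rogalski and J. J. Zhang, *Skew Calabi–Yau algebras and homological identities*, Adv. Math. 264 (2014), 308–354.

[S] S. P. Smith, *Some finite dimensional algebras related to elliptic curves*, CMS Conf. Proc. 19 (1996), 315–348.

[Z] J. J. Zhang, *Non-noetherian regular rings of dimension 2*, Proc. Amer. Math. Soc. 126 (1998), 1645–1653.
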